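\documentclass[11pt,reqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of the power law for the connected component of the partial duplication graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the partial duplication graph with parameter $p<e^{-1}$, almost all vertices are isolated and the rest form one component. Jordan showed that the degree distribution of this component converges in probability to a limit whose tail is close to a power law, and Jacquet, Turowski and Szpankowski found the exact asymptotics of the tail.

We give a short proof of Jordan's theorem using only calculus and martingale convergence. The limit is constructed as a mixture of geometric distributions by a monotone iteration, and convergence to it comes from one weighted $L^2$ estimate on generating functions. At no extra cost, the argument gives almost sure convergence and an exact power law.
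\end{abstract}

\section{Introduction}

The partial duplication graph was proposed by Bhan, Galas and Dewey \cite{bhan} as a model for biological networks; see also Chung, Lu, Dewey and Galas \cite{chung}. It grows by repeatedly copying a uniformly chosen vertex, with the copy inheriting each edge of the original with probability $p$. A copy which inherits nothing stays isolated for ever, and Hermann and Pfaffelhuber \cite{hp1} showed that the proportion of isolated vertices tends to $1$ when $pe^p\leq 1$.

In that range the interest lies in the remaining vertices. Ispolatov, Krapivsky and Yuryev \cite{iky} predicted that for $p<e^{-1}$ their degrees follow a power law, with an index $\beta$ satisfying $-3+\beta+p^{\beta-2}=0$. Jordan \cite{jordan} proved that there is a limiting degree distribution and identified the index. His proof embeds the graph in continuous time, applies the theory of quasi-stationary distributions and Foster--Lyapunov criteria to the degree of a tracked vertex, and then decomposes the graph according to the ancestry of its edges. Jacquet, Turowski and Szpankowski \cite{jts} later used Mellin transforms to show that the limit is asymptotic to $Ck^{-\beta}$, with an explicit $C$.

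Here we prove Jordan's theorem directly in discrete time, without assuming any earlier result about the model. The expected change in the generating function of the degrees is given by a linear operator. We construct an eigenfunction of this operator, in a form from which the tail can be read off. An integration by parts then shows that the distance from the generating function to the appropriate multiple of the eigenfunction grows more slowly than the number of edges. This also recovers the asymptotic form in \cite{jts}, though not their evaluation of $C$, and it gives almost sure convergence, for which we know of no earlier proof.

\subsection{Other approaches and related models}

Hermann and Pfaffelhuber \cite{hp2} treat a continuous time model which also allows edge deletion, and find the limit of the expected degree distribution of the non-isolated vertices by duality with a piecewise deterministic process. Barbour and Lo \cite{bl} study expected degree distributions for more general copying rules, and couple the discrete and continuous time degree chains. Dey, Maitra, Manthripragada and Terlov \cite{dey} consider the variant in which a copy is also joined to its parent with positive probability. They prove convergence in probability for the degree distribution of the whole graph using a backward martingale and a coupling, and obtain the tail with the help of Goldie's implicit renewal theorem \cite{goldie}.

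Several of our ingredients are not new. The three recursions in Lemma \ref{step} and the $L^2$ convergence in Lemma \ref{edges} are, up to notation, in \cite{hp1}. The positivity of the limit in Lemma \ref{edges} is proved differently in \cite{jordan}, where the quantity $s+p^s-1$ which drives our main estimate also appears, as a Foster--Lyapunov drift. The last step of Proposition \ref{norm} is the almost supermartingale argument of Robbins and Siegmund \cite{rs}.

\section{Definitions and results}

Let $G_{n_0}$ be a fixed connected simple graph on the vertices $1,\ldots,n_0$, where $n_0>1$. Given $G_n$, choose one of its $n$ vertices uniformly, and obtain $G_{n+1}$ by adding a vertex $n+1$ joined to each neighbour of the chosen vertex independently with probability $p$. A new vertex can only be joined to non-isolated vertices, so by induction the non-isolated vertices form a single component, which we call \emph{the connected component}. Write $U_n$ for the degree of a uniformly chosen vertex of $G_n$.

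Throughout, $0<p<e^{-1}$. The function $s\mapsto s+p^s-1$ is strictly convex, vanishes at $0$ with derivative $1+\log p<0$, and is positive at $1$. It therefore has exactly one other zero $\kappa$, and
\begin{equation}\label{kappa}
0<\kappa<1,\qquad p^\kappa=1-\kappa,\qquad s+p^s<1\ \text{ for }0<s<\kappa .
\end{equation}
Thus $\beta=2+\kappa$ is the solution of $-3+\beta+p^{\beta-2}=0$ other than the trivial solution $2$. The following result contains Theorem 1 of \cite{jordan}.

\begin{thm}\label{main}
Let $0<p<e^{-1}$. There is a probability distribution $(a_k)_{k\geq1}$, depending only on $p$, with the following properties.
\begin{enumerate}
\item[(a)] For all $k\geq 1$ and $m\geq n_0$, both $\pr(U_n=k\mid U_n\neq0)$ and $\pr(U_n=k\mid G_m,U_n\neq0)$ tend to $a_k$ as $n\to\infty$.
\item[(b)] For all $k\geq1$, the proportion of vertices with degree $k$ in the connected component of $G_n$ tends to $a_k$ almost surely, and so in probability.
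\item[(c)] As $k\to\infty$, $k^\beta a_k$ has a limit in $(0,\infty)$. In particular $k^qa_k\to0$ for $q<\beta$ and $k^qa_k\to\infty$ for $q>\beta$.
\end{enumerate}
\end{thm}

We construct the $a_k$ and prove (c) in Section \ref{limit}. Section \ref{edgesec} deals with the number of edges, and parts (b) and (a) follow in Sections \ref{as} and \ref{cond}.

Let $\F_n=\sigma(G_{n_0},\ldots,G_n)$, let $d_n(v)$ be the degree of $v$ in $G_n$, and let $N_n(j)$ be the number of vertices of $G_n$ with degree \emph{greater than} $j$. We will follow the three quantities
\begin{gather*}
S_n=\sum_v d_n(v),\qquad R_n=\sum_v d_n(v)\Big(d_n(v)-1+\frac2p\Big),\\
K_n(x)=\sum_v\sum_{j=0}^{d_n(v)-1}(1-x)^j=\sum_{j\geq0}N_n(j)(1-x)^j\qquad(0<x\leq1).
\end{gather*}
Their evolution is as follows, where $\A$ is the linear operator
$$\A K(x)=(1-x)\big(xK(x)\big)'+K(px).$$

\begin{lem}\label{step}
We have $\E(K_{n+1}\mid\F_n)=K_n+\frac pn\A K_n$ and
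\begin{gather*}
\E(S_{n+1}\mid\F_n)=\Big(1+\frac{2p}n\Big)S_n,\qquad
\E(R_{n+1}\mid\F_n)=\Big(1+\frac{2p+p^2}n\Big)R_n,\\
\E\big((S_{n+1}-S_n)^2\mid\F_n\big)\leq\frac{4p^2}nR_n .
\end{gather*}
\end{lem}

\begin{proof}
A vertex of degree $d$ gains an edge with probability $pd/n$. With probability $1/n$ it is copied, and the copy has degree $B\sim\mathrm{Bin}(d,p)$. So for any function $\phi$ the conditional expected increment of $\sum_v\phi(d_n(v))$ is $\frac1n\sum_vL\phi(d_n(v))$, where
$$L\phi(d)=pd\big(\phi(d+1)-\phi(d)\big)+\E\phi(B).$$
For $\phi_x(d)=\sum_{j<d}(1-x)^j=(1-(1-x)^d)/x$ we get
$$L\phi_x(d)=pd(1-x)^d+\frac{1-(1-px)^d}{x}=p(1-x)\frac{\partial}{\partial x}\big(x\phi_x(d)\big)+p\,\phi_{px}(d).$$
For $\phi(d)=d$ we get $L\phi=2p\phi$, and for $\phi(d)=d(d-1+2/p)$ we get
$$L\phi(d)=2pd^2+2d+p^2d(d-1)+2d=(2p+p^2)\phi(d).$$
Finally, $S_{n+1}-S_n$ is twice the degree of the new vertex, and $\E(B^2)=p^2d(d-1)+pd\leq p^2d(d-1+2/p)$.
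\end{proof}

\section{The limiting distribution and its tail}\label{limit}

As $S_n$ grows at rate $2p/n$, a limit $g$ of $K_n/S_n$ should satisfy $\A g=2g$. We will obtain such a function from the following equation.

\begin{prop}\label{tail}
There is a non-increasing function $T:[0,\infty)\to(0,1]$ such that
\begin{equation}\label{fixed}
(1+y)T(y)=1+\int_0^yT(r/p)\,dr
\end{equation}
and $y^\kappa T(y)$ increases to a limit $c\in(0,\infty)$ as $y\to\infty$.
\end{prop}

\begin{proof}
Put $b=(1-\kappa)/(\kappa p)$ and define
$$T_0(y)=\min\{1,(b/y)^\kappa\},\qquad T_{i+1}(y)=\frac1{1+y}\Big(1+\int_0^yT_i(r/p)\,dr\Big).$$
The value $T_{i+1}(y)$ is the average over $[-1,y]$ of the function equal to $1$ for $r<0$ and to $T_i(r/p)$ for $r\geq0$. By induction, each $T_i$ is therefore continuous and non-increasing with values in $(0,1]$.

For $y\leq b$ we have $T_1(y)\leq1=T_0(y)$. For $y>b$, using $p^\kappa=1-\kappa$,
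$$(1+y)T_1(y)=1+pb+\frac{(pb)^\kappa y^{1-\kappa}-pb}{1-\kappa}=b^\kappa y^{1-\kappa}=yT_0(y).$$
So $T_1\leq T_0$. Since the recursion preserves order, the $T_i$ decrease to a limit $T$. By bounded convergence $T$ satisfies \eqref{fixed}, and hence is positive.

The function $y^\kappa T_0(y)$ is non-decreasing. If $y^\kappa T_i(y)$ is non-decreasing, then $T_i(y/p)\geq p^\kappa T_i(y)\geq(1-\kappa)T_{i+1}(y)$, and so
$$(1+y)T_{i+1}'(y)=T_i(y/p)-T_{i+1}(y)\geq-\kappa T_{i+1}(y).$$
This gives $yT_{i+1}'(y)+\kappa T_{i+1}(y)\geq0$, so $y^\kappa T_{i+1}(y)$ is also non-decreasing. It follows that $y^\kappa T(y)$ is non-decreasing, and it is at most $b^\kappa$.
\end{proof}

By \eqref{fixed}, $T$ is continuously differentiable and $T(0)=1$. Since $T(y)\to0$, there is a positive random variable $M$ with $\pr(M>y)=T(y)$. Differentiating \eqref{fixed} shows that its density is
\begin{equation}\label{density}
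f(y)=\frac{T(y)-T(y/p)}{1+y}.
\end{equation}
(Equation \eqref{fixed} says that $1+M$ has the law of $(1+pM)/V$, with $V$ independent and uniform on $(0,1)$. The power tail of $M$ is thus of the kind studied by Kesten \cite{kesten} and Goldie \cite{goldie}, but we do not need their theorems.)

We now define
$$t_j=\E\frac{M^j}{(1+M)^{j+1}},\qquad g(x)=\E\frac1{1+xM}=\sum_{j\geq0}t_j(1-x)^j\quad(0<x\leq1),$$
and
\begin{equation}\label{ak}
a_k=\frac{t_{k-1}-t_k}{t_0}=\frac1{t_0}\,\E\frac{M^{k-1}}{(1+M)^{k+1}}\qquad(k\geq1).
\end{equation}
As $t_j$ decreases to $0$, the $a_k$ form a probability distribution. It is a mixture of geometric distributions with success probability $1/(1+M)$.

\begin{lem}\label{eigen}
We have $\A g=2g$, and $0\leq1-g(x)\leq Cx^\kappa$ for some constant $C$.
\end{lem}

\begin{proof}
Fix $x$ and let $\psi(y)=1/(1+xy)$. Then
$$g(x)=1+\int_0^\infty\psi'(y)T(y)\,dy,\qquad g(px)=\E\psi(pM)=1+\int_0^\infty\psi'(y)T(y/p)\,dy .$$
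Also $(1+y)\psi'(y)=(1-x)\psi(y)^2-\psi(y)$ and $(xg(x))'=\E(\psi(M)^2)$. Hence, by \eqref{density},
$$g(x)-g(px)=\E\big((1+M)\psi'(M)\big)=(1-x)\big(xg(x)\big)'-g(x),$$
which is $\A g=2g$. For the bound, $T(y)\leq cy^{-\kappa}$ gives
$$1-g(x)=\int_0^\infty\frac{xT(y)}{(1+xy)^2}\,dy\leq cx^\kappa\int_0^\infty\frac{u^{-\kappa}}{(1+u)^2}\,du.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
By \eqref{density} and Proposition \ref{tail}, the function $h(y)=y^{1+\kappa}f(y)$ is bounded by $c$ and tends to $c(1-p^\kappa)=c\kappa$ as $y\to\infty$. Writing the expectation in \eqref{ak} as an integral and substituting $y=k/u$, we obtain
$$t_0k^\beta a_k=\int_0^\infty u^{1+\kappa}\Big(1+\frac uk\Big)^{-k-1}h(k/u)\,du\longrightarrow c\kappa\,\Gamma(2+\kappa).$$
Dominated convergence applies because for $k\geq3$ the integrand is at most $cu^{1+\kappa}(1+u/3)^{-3}$, which is integrable since $\kappa<1$.
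\end{proof}

\section{Convergence of the number of edges}\label{edgesec}

For $\alpha>0$ let $\gamma_n(\alpha)=\prod_{l=n_0}^{n-1}(1+\alpha/l)$, so that $\gamma_n(\alpha)/n^\alpha$ has a positive finite limit. By Lemma \ref{step}, $W_n=S_n/\gamma_n(2p)$ is a positive martingale.

\begin{lem}\label{edges}
The martingale $W_n$ converges almost surely and in $L^2$ to a limit $W$, and $W>0$ almost surely.
\end{lem}

\begin{proof}
Lemma \ref{step} and $p<2/5$ give
$$\E(S_{n+1}^2+R_{n+1}\mid\F_n)\leq\Big(1+\frac{4p}n\Big)S_n^2+\Big(1+\frac{2p+5p^2}n\Big)R_n\leq\Big(1+\frac{2p}n\Big)^2(S_n^2+R_n).$$
Since $R_m\leq\frac2p\sum_vd_m(v)^2\leq\frac2pS_m^2$, it follows that $\E(W_n^2\mid\F_m)\leq\frac3pW_m^2$ for $n\geq m$. So $W_n$ is bounded in $L^2$, which gives the convergence. By the Cauchy--Schwarz inequality,
$$W_m^2=\E(W\mid\F_m)^2\leq\E(W^2\mid\F_m)\,\pr(W>0\mid\F_m)\leq\frac3pW_m^2\,\pr(W>0\mid\F_m).$$
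Thus $\pr(W>0\mid\F_m)\geq p/3$ for every $m$. By L\'evy's zero--one law these probabilities converge almost surely to the indicator of $\{W>0\}$, which must therefore equal $1$.
\end{proof}

\section{Almost sure convergence}\label{as}

In this section we prove part (b) by showing that $K_n/S_n$ approaches $g$. Fix $s=p\kappa/2$, so that $0<s<\kappa$ and $2s<p$. For functions on $(0,1]$ let
$$\langle D,\tilde D\rangle=\int_0^1D(x)\tilde D(x)\,x^{-1-2s}\,dx,\qquad\|D\|^2=\langle D,D\rangle .$$
The next lemma is the main estimate. By \eqref{kappa}, its constant is smaller than the eigenvalue $2$ of $g$.

\begin{lem}\label{gap}
Let $D$ be continuously differentiable on $(0,1]$, with $D(x)$ and $\A D(x)$ both $O(x^\kappa)$ as $x\to0$. Then $\langle D,\A D\rangle\leq(1+s+p^s)\|D\|^2$.
\end{lem}

\begin{proof}
For the first term of $\A D$ we integrate by parts. The boundary term $\frac12(1-x)x^{-2s}D(x)^2$ vanishes at both ends, so
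\begin{align*}
\big\langle D,(1-x)(xD)'\big\rangle&=\frac12\int_0^1\big((xD)^2\big)'(1-x)x^{-2-2s}\,dx\\
&=\int_0^1\Big(1+s-\big(\tfrac12+s\big)x\Big)D^2x^{-1-2s}\,dx\leq(1+s)\|D\|^2 .
\end{align*}
For the second term, a change of variable gives $\|D(p\,\cdot)\|\leq p^s\|D\|$, and so $\langle D,D(p\,\cdot)\rangle\leq p^s\|D\|^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{norm}
Almost surely, $\|K_n/S_n-g\|\to0$.
\end{prop}

\begin{proof}
Below, $C$ denotes a constant depending only on $p$, which may change from line to line. Let $\delta_j(x)=(1-x)^j-g(x)$ and
$$D_n=K_n-S_ng=\sum_v\sum_{j=0}^{d_n(v)-1}\delta_j .$$
For $j<n$ we have $1-(1-x)^j\leq\min\{1,nx\}\leq(nx)^\kappa$, so Lemma \ref{eigen} gives $|\delta_j(x)|\leq\min\{1,C(nx)^\kappa\}$. Substituting $u=nx$,
$$\|\delta_j\|^2\leq n^{2s}\int_0^\infty\min\{1,Cu^\kappa\}^2u^{-1-2s}\,du\leq Cn^p .$$
The increment $D_{n+1}-D_n$ is a sum of $S_{n+1}-S_n$ such functions, one for each end of each new edge. Hence Lemmas \ref{step} and \ref{eigen} give
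$$\E\big(\|D_{n+1}-D_n\|^2\mid\F_n\big)\leq Cn^{p-1}R_n,\qquad\E(D_{n+1}-D_n\mid\F_n)=\frac pn\A D_n .$$
These conditional expectations are finite sums. In particular $\A D_n$, like $D_n$, is a finite linear combination of the $\delta_j$, so Lemma \ref{gap} applies to $D_n$. By \eqref{kappa} we can choose $\mu$ with
$$\max\{2p(1+s+p^s),\ 3p+p^2\}<\mu<4p .$$
Expanding the square,
\begin{align*}
\E\big(\|D_{n+1}\|^2\mid\F_n\big)&\leq\|D_n\|^2+\frac{2p}n\langle D_n,\A D_n\rangle+Cn^{p-1}R_n\\
&\leq\Big(1+\frac\mu n\Big)\|D_n\|^2+Cn^{p-1}R_n .
\end{align*}
With this last $C$, put $\eta_n=Cn^{p-1}R_n/\gamma_{n+1}(\mu)$. Then $\|D_n\|^2/\gamma_n(\mu)-\sum_{l<n}\eta_l$ is a supermartingale. Lemma \ref{step} gives $\E R_n=O(n^{2p+p^2})$, so $\E\eta_n=O(n^{3p+p^2-\mu-1})$ is summable. The supermartingale is thus bounded below by the integrable variable $-\sum_l\eta_l$, and it converges almost surely.

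Therefore, almost surely, $\|D_n\|=O(n^{\mu/2})=o(n^{2p})$. By Lemma \ref{edges}, $S_n/n^{2p}$ almost surely has a positive limit, so $\|D_n\|/S_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix an outcome for which $\|K_n/S_n-g\|\to0$. The coefficients $N_n(j)/S_n$ lie in $[0,1]$, so every subsequence has a further subsequence along which they all converge, say to $t_j'$. Along it, $K_n(x)/S_n\to\sum_jt_j'(1-x)^j$ for each $x\in(0,1)$. By Fatou's lemma this power series equals $g$ almost everywhere, so $t_j'=t_j$ for all $j$. Hence, almost surely,
\begin{equation}\label{coeff}
N_n(j)/S_n\to t_j\qquad\text{for every }j\geq0 .
\end{equation}
The connected component has $N_n(0)$ vertices, of which $N_n(k-1)-N_n(k)$ have degree $k$. The proportion therefore tends to $(t_{k-1}-t_k)/t_0=a_k$.
\end{proof}

\section{Convergence of conditional probabilities}\label{cond}

It remains to take expectations in \eqref{coeff}.

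\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{coeff} and Lemma \ref{edges}, $N_n(j)/\gamma_n(2p)\to t_jW$ almost surely. These variables are bounded by $W_n$, which is bounded in $L^2$, so they also converge in $L^1$. Since $G_m$ has finitely many possible values, for each of them
$$\E(N_n(j)\mid G_m)/\gamma_n(2p)\to t_j\,\E(W\mid G_m)=t_jW_m,$$
and $W_m>0$. Consequently
$$\pr(U_n=k\mid G_m,U_n\neq0)=\frac{\E(N_n(k-1)-N_n(k)\mid G_m)}{\E(N_n(0)\mid G_m)}\longrightarrow\frac{t_{k-1}-t_k}{t_0}=a_k .$$
The case $m=n_0$ is the statement about $\pr(U_n=k\mid U_n\neq0)$.
\end{proof}

\end{document}
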